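\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\G}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathcal{X}_\mu^c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[The adjoint torsion of a connected sum]{The adjoint Reidemeister torsion of a connected sum\\ as a block determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

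\begin{abstract}
Porti and Yoon extended the adjoint Reidemeister torsion to the high-dimensional components of the $\G$-character variety of a connected sum of knots. They showed that it is locally constant once the trace of a meridian is fixed, and that the vanishing identity passes from the summands to the sum. We give a short proof of both results by writing the torsion as the determinant of a block diagonal matrix, with one block for each summand. The proof does not need their hypothesis on longitudes.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the exterior of a knot $K\subset S^3$ with meridian $\mu$. For $c\in\Cbb$, write $\X(M)$ for the set of characters of irreducible representations $\rho:\pi_1(M)\to\G$ with $\tr\rho(\mu)=c$. At a $\mu$-regular character one has the adjoint Reidemeister torsion $\tau_\mu(M;\rho)\in\Cbb^\ast$ of \cite{Por97}. For hyperbolic $M$ whose irreducible characters form a curve, Gang, Kim and Yoon \cite{GKY21} conjectured the \emph{vanishing identity}
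\begin{equation}\label{eqn:vanish}
\sum_{[\rho]\in\X(M)}\frac{1}{\tau_\mu(M;\rho)}=0\qquad\text{for generic } c\in\Cbb .
\end{equation}

Suppose now that $K=K_1\#\cdots\#K_n$, and let $M_j$ and $\Delta_j$ be the exterior and the Alexander polynomial of $K_j$. The restrictions $\rho_j$ of $\rho$ to the groups $\pi_1(M_j)$ can be conjugated independently by matrices commuting with $\rho(\mu)$. Because of these deformations, called \emph{bendings}, $\X(M)$ is in general infinite and its points need not be $\mu$-regular. Porti and Yoon \cite{PY23} nevertheless found a natural definition of $\tau_\mu(M;\rho)$, recalled in Definition \ref{def:torsion}, and they read \eqref{eqn:vanish} as a sum over the connected components of $\X(M)$.

The purpose of this note is to give a short proof of their two main theorems \cite[Theorems 1.3 and 1.4]{PY23}. We assume for each $j$ that
\begin{itemize}
\item[(R)] for generic $c\in\Cbb$, the set $\X(M_j)$ is finite and all its points are $\mu$-regular.
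\end{itemize}
Condition (C) of \cite{PY23} is (R) together with the requirement that the longitude have trace different from $\pm2$ at these points.

\begin{theorem}\label{thm:constant}
Suppose that $K_1,\ldots,K_n$ satisfy \textup{(R)}. For generic $c\in\Cbb$, the torsion $\tau_\mu(M;\rho)$ is a well-defined and locally constant function on $\X(M)$.
\end{theorem}

\begin{theorem}\label{thm:vanish}
Suppose that $K_1,\ldots,K_n$ satisfy \textup{(R)}. If the identity \eqref{eqn:vanish} holds for every $M_j$, then it holds for $M$.
\end{theorem}

For instance, \eqref{eqn:vanish} holds for hyperbolic two-bridge knots by \cite{Yoo22}, and hence for their connected sums \cite[Corollary 1.5]{PY23}.

Both theorems follow from a product formula, Theorem \ref{thm:product}. In \cite{PY23} the product formula is obtained from the torus decomposition of $M$, by computing the torsion of a composing space and the torsions of three Mayer--Vietoris sequences. None of these computations is needed here. We use instead that the Fox matrix of a connected sum, with the column of the meridian deleted, is block diagonal. This is the classical reason why the Alexander polynomial is multiplicative, and Cho \cite[Section 4]{Cho15} applied it to twisted Alexander polynomials. In our situation the determinant of that matrix is zero, and Yamaguchi's formula \cite{Yam08}, which recovers the adjoint torsion from a derivative of the twisted Alexander polynomial, requires one-dimensional first cohomology. The observation we add is that each singular block has a kernel spanned by a bending cocycle and a cokernel detected by the torus $\partial M_j$. We make the block invertible by sending the one generator to the other, and the torsion is then the resulting determinant divided by $c^2-4$.

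Section \ref{sec:review} fixes conventions and describes the Fox matrix of a single knot. We assemble the blocks in Section \ref{sec:complex} and prove the product formula in Section \ref{sec:product}. In Section \ref{sec:proofs} we deduce Theorems \ref{thm:constant} and \ref{thm:vanish}; this last step is the argument of \cite[Section 3.3]{PY23}, included for completeness.

\section{Review of the sign-refined torsion}\label{sec:review}

\subsection{The torsion of a cochain complex}

Let $C^\ast=(C^0\to\cdots\to C^3)$ be a complex of finite-dimensional vector spaces with ordered bases and differential $\delta$. For a tuple $v$ of vectors in a based space, $[v]$ denotes its determinant in the given basis. Let $h^i$ be a tuple of cocycles representing a basis of $H^i$, and let $b^i$ be a tuple in $C^i$ that $\delta$ maps to a basis of $\delta C^i$. Put
\begin{equation}\label{eqn:tor}
\Tor(C^\ast,h)=(-1)^{|C^\ast|}\prod_{i=0}^3\,[\delta b^{i-1},h^i,b^i]^{(-1)^i},\qquad
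|C^\ast|=\sum_{i=0}^3\Big(\sum_{l\geq i}\dim C^l\Big)\Big(\sum_{l\geq i}\dim H^l\Big).
\end{equation}
This is Turaev's sign-refined torsion \cite[Section 3]{Tur86} of the chain complex $C_i=C^{3-i}$. It does not depend on the $b^i$ or on the representing cocycles.

\subsection{The adjoint torsion of a CW-complex}

We give $\g=\mathfrak{sl}_2(\Cbb)$ the basis
\[
e_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
e_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
e_3=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
and set $P=\frac18e_2$, so that $\langle e_2,P\rangle=1$ for the Killing form.

Consider a finite connected CW-complex $X$ of dimension at most $3$ with $\chi(X)=0$, an orientation of $H^\ast(X;\Rbb)$, and a representation $\rho:\pi_1(X)\to\G$. Ordering and orienting the cells, and lifting them to the universal cover, gives bases of $C^\ast(X;\Rbb)$ and of the complex $C^\ast(X;\g_\rho)$ twisted by $\Ad\rho$. In the latter, each cell contributes the three cochains with values $e_1,e_2,e_3$ on its lift. The \emph{adjoint Reidemeister torsion} for a basis $\mathbf h$ of $H^\ast(X;\g_\rho)$ is
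\[
\tau(X;\rho,\mathbf h)=\epsilon\cdot\Tor(C^\ast(X;\g_\rho),\mathbf h),\qquad
\epsilon=\operatorname{sgn}\Tor(C^\ast(X;\Rbb),h),
\]
where $h$ is a positively oriented basis of $H^\ast(X;\Rbb)$. We use the standard fact that $\tau$ is independent of the choices made for the cells, and is invariant under conjugation of $\rho$ and under simple homotopy equivalences, when $\mathbf h$ and the orientation are carried along. See \cite[Section 3]{Tur86} and \cite[Section 2.3]{Dub05}.

\subsection{The Fox matrix of a knot exterior}\label{sec:knot}

Let $N$ be the exterior of an oriented knot, with meridian $\mu$ and abelianization $\phi:\pi_1(N)\to\Zbb$, $\phi(\mu)=1$. We orient $H^\ast(N;\Rbb)$ by the basis $(1,\phi)$. Take a presentation
\begin{equation}\label{eqn:pres}
\pi_1(N)=\langle \mu,x_1,\ldots,x_r\mid R_1,\ldots,R_r\rangle
\end{equation}
that is realized by a simple homotopy equivalence $X\to N$ from its $2$-complex. A Wirtinger presentation with one relator omitted is of this kind; see \cite[Section 4.2]{Dub05}. The Alexander polynomial $\Delta(t)$ is the determinant of the $r\times r$ matrix of Fox derivatives $(\partial R_a/\partial x_b)$ after the substitution $\gamma\mapsto t^{\phi(\gamma)}$. Inverting a relator if necessary, we arrange that $\Delta(1)=1$.

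For the complex $C^\ast(X;\Rbb)$, let $b^1$ consist of the cochains dual to $x_1,\ldots,x_r$. The determinants in \eqref{eqn:tor} are then $1$, $1$ and $\Delta(1)=1$, and $|C^\ast|=(2r+1)+2(2r+2)$ is odd. Hence
\begin{equation}\label{eqn:eps}
\epsilon=-1 .
\end{equation}

Let $\rho:\pi_1(N)\to\G$ satisfy
\begin{equation}\label{eqn:diag}
\rho(\mu)=\begin{pmatrix}m&0\\0&m^{-1}\end{pmatrix},\qquad c=m+m^{-1}\neq\pm2 .
\end{equation}
The complex $C^\ast(X;\g_\rho)$ is $\g\to\g^{r+1}\to\g^r$. A $1$-cochain is a $\g$-valued function on the generators, the $1$-cocycles are the crossed homomorphisms, and $(\delta v)(\gamma)=\Ad\rho(\gamma)v-v$ for $v\in\g$. Let $V=\g^r$ be the based space of $1$-cochains that vanish on $\mu$; it contains $\delta e_2$. The restriction of $\delta$ to $V$ is the square matrix
\[
A=\big(\Ad\rho\,(\partial R_a/\partial x_b)\big):V\longrightarrow C^2(X;\g_\rho).
\]

\begin{lemma}\label{lem:split}
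Suppose that $\xi$ is a cocycle with $\xi(\mu)=e_2$. Then
\begin{equation}\label{eqn:split}
[\delta e_1,\xi,\delta e_3,v]=(4-c^2)\,[v]
\end{equation}
for every basis $v$ of $V$, and
\[
H^1(X;\g_\rho)=\Cbb\xi\oplus(\Ker A/\Cbb\,\delta e_2),\qquad H^2(X;\g_\rho)=\Coker A .
\]
\end{lemma}

\begin{proof}
The cocycles $\delta e_1,\xi,\delta e_3$ take the values $(m^2-1)e_1$, $e_2$, $(m^{-2}-1)e_3$ on $\mu$, and $(m^2-1)(m^{-2}-1)=4-c^2$. This gives \eqref{eqn:split}. In particular these three cocycles span a complement of $V$, which gives the cohomology.
\end{proof}

Assume in addition that $\Delta(m^2)\neq0$, or equivalently $\Delta(m^{-2})\neq 0$. By the theorem of Burde and de Rham \cite{Bur67,dR67}, $\rho$ is then irreducible or abelian.

\subsubsection{Irreducible representations}\label{sec:irred}

An irreducible $\rho$ has $H^0(N;\g_\rho)=0$. It is called \emph{$\mu$-regular} if $H^1(N;\g_\rho)$ is one-dimensional and restricts injectively to $H^1(\mu;\g_\rho)$ \cite[Definition 3.21]{Por97}.

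\begin{lemma}\label{lem:irred}
If $\rho$ is irreducible and $\mu$-regular, then there is a cocycle $\xi$ with $\xi(\mu)=e_2$, and $\Ker A$ is the line spanned by $\delta e_2$.
\end{lemma}

\begin{proof}
The space $H^1(\mu;\g_\rho)=\g/(\Cbb e_1\oplus\Cbb e_3)$ is a line, so the restriction map is onto. Take a cocycle whose value on $\mu$ is $e_2$ modulo $e_1$ and $e_3$, and correct it by multiples of $\delta e_1$ and $\delta e_3$ to get $\xi$. By injectivity, a cocycle vanishing on $\mu$ is a coboundary $\delta v$, and $(\delta v)(\mu)=0$ means $v\in\Cbb e_2$. Finally, $\delta e_2\neq0$ because $H^0(N;\g_\rho)=0$.
\end{proof}

For such $\rho$, evaluation on the oriented boundary torus,
\[
\psi:H^2(N;\g_\rho)\to\Cbb,\qquad \alpha\mapsto\langle\alpha(\widetilde{\partial N}),P\rangle,
\]
is an isomorphism \cite{Por97}. Indeed, $H^2(N;\g_\rho)$ is a line because $\chi(N)=0$, and it maps onto $H^2(\partial N;\g_\rho)\cong(\Cbb P)^\ast$ because $H^3(N,\partial N;\g_\rho)\cong H^0(N;\g_\rho)^\ast=0$. Let $\eta\in C^2(X;\g_\rho)$ represent $\psi^{-1}(1)$. By definition, $\tau_\mu(N;\rho)$ is the torsion for $\mathbf h^1=\xi$ and $\mathbf h^2=\eta$. It depends only on the character of $\rho$.

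\subsubsection{Abelian representations}

\begin{lemma}\label{lem:abel}
If $\rho$ is abelian, then there is a cocycle $\xi$ with $\xi(\mu)=e_2$. Moreover, $\delta e_2=0$ and $\det A=\Delta(m^2)\Delta(m^{-2})\neq0$.
\end{lemma}

\begin{proof}
We have $\Ad\rho(\gamma)=\mathrm{diag}(m^{2\phi(\gamma)},1,m^{-2\phi(\gamma)})$. Thus $\delta e_2=0$, the map $\xi(\gamma)=\phi(\gamma)e_2$ is a cocycle, and $A$ is the direct sum of the Alexander matrices at $t=m^2$, $1$ and $m^{-2}$.
\end{proof}

\section{The connected sum}

Let $K=K_1\#\cdots\#K_n$. Throughout this section we fix $c=m+m^{-1}\neq\pm2$ such that, for every $j$, we have $\Delta_j(m^2)\neq0$ and $\X(M_j)$ is a finite set of $\mu$-regular characters. Under (R), a generic $c$ has these properties.

\subsection{A 2-complex for the connected sum}\label{sec:complex}

Let $F$ be a disc with $n$ holes. The exterior $M$ is obtained by attaching $M_1,\ldots,M_n$ to the inner boundary tori of $F\times S^1$, with meridians going to circle fibers \cite[IX.21--22]{Jac80}. Take $\mu$ to be the fiber over a point $w$ of the outer boundary of $F$. The surface $F$ collapses onto its inner boundary circles together with $n$ arcs joining them to $w$. So $M$ collapses onto a union of $n$ pieces that meet only in $\mu$, the $j$-th piece being $M_j$ with an annulus joining its meridian to $\mu$.

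Choose a $2$-complex $X_j$ for $M_j$ as in Section \ref{sec:knot}, and let
\[
X=X_1\cup_\mu\cdots\cup_\mu X_n .
\]
After a homotopy across the annulus, $X_j\to M_j$ becomes a simple homotopy equivalence to the $j$-th piece that is the identity on $\mu$. A map of unions that is a simple homotopy equivalence on the pieces and on their intersection is a simple homotopy equivalence \cite[(23.1)]{Coh73}. Hence $X$ is the complex of a presentation \eqref{eqn:pres} of $\pi_1(M)$, and Section \ref{sec:knot} applies to it. In particular, a representation $\rho$ of $\pi_1(M)$ satisfying \eqref{eqn:diag} is the same as a tuple of representations $\rho_j$ of $\pi_1(M_j)$ satisfying \eqref{eqn:diag}.

We attach the index $j$ to the objects of Section \ref{sec:knot} for $(X_j,\rho_j)$, and use no index for $(X,\rho)$. List the generators other than $\mu$, and the relators, summand by summand. A relator of $X_j$ involves only generators of $X_j$, so
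\begin{equation}\label{eqn:block}
V=\bigoplus_{j=1}^nV_j,\qquad C^2(X;\g_\rho)=\bigoplus_{j=1}^nC^2(X_j;\g_{\rho_j}),\qquad A=\bigoplus_{j=1}^nA_j .
\end{equation}
For the same reason $\Delta=\Delta_1\cdots\Delta_n$, so the normalization $\Delta(1)=1$ holds for $X$.

\subsection{The torsion of the connected sum}\label{sec:product}

Let $\rho:\pi_1(M)\to\G$ satisfy \eqref{eqn:diag}. Each $\rho_j$ is either irreducible or abelian, and in the second case it is diagonal. Thus $\rho$ is irreducible exactly when some $\rho_j$ is. Assume this, and number the summands so that the irreducible restrictions are $\rho_1,\ldots,\rho_k$, with $k\geq1$.

The cocycles $\xi_j$ of Lemmas \ref{lem:irred} and \ref{lem:abel} agree on $\mu$, so they define a cocycle $\xi$ on $X$ with $\xi(\mu)=e_2$. For $j\leq k$, let $\beta_j\in V_j$ be the cocycle equal to $\delta e_2$ on $X_j$ and to zero on the other pieces. It is tangent to the bending of $\rho$ along $\partial M_j$. Since $\delta e_2$ vanishes on $X_j$ for $j>k$, we have
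\begin{equation}\label{eqn:sum}
\delta e_2=\beta_1+\cdots+\beta_k\quad\text{on } X.
\end{equation}
For $j\leq k$ we also extend the $2$-cochain $\eta_j$ of Section \ref{sec:irred} by zero to $X$.

\begin{proposition}\label{prop:basis}
The tuples
\[
\mathbf h^1=(\xi,\beta_1,\ldots,\beta_{k-1}),\qquad \mathbf h^2=(\eta_1,\ldots,\eta_k)
\]
represent bases of $H^1(M;\g_\rho)$ and $H^2(M;\g_\rho)$. The other cohomology groups vanish.
\end{proposition}

\begin{proof}
For $j>k$ the block $A_j$ is invertible by Lemma \ref{lem:abel}. For $j\leq k$ its kernel has basis $\beta_j$ by Lemma \ref{lem:irred}, and its cokernel has basis $\eta_j$ by Lemma \ref{lem:split}. Now apply Lemma \ref{lem:split} to $X$, using \eqref{eqn:block} and \eqref{eqn:sum}. The last claim holds because $\rho$ is irreducible and $\dim X\leq2$.
\end{proof}

\begin{definition}[Porti--Yoon]\label{def:torsion}
We set $\tau_\mu(M;\rho)=\tau(M;\rho,\mathbf h)$ for the basis $\mathbf h$ of Proposition \ref{prop:basis}.
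\end{definition}

\begin{remark}
This is the definition of \cite[Section 3.2]{PY23}, written with cocycles. There, the basis of $H^2$ is dual to the evaluations on the tori $\partial M_j$ with $\rho_j$ irreducible, so it is $\mathbf h^2$. The basis of $H^1$ starts with a class $\alpha$ such that $\langle\alpha(\mu),P\rangle=1$. Such a class differs from $\xi$ by a combination of $\beta_1,\ldots,\beta_{k-1}$, which does not affect the torsion. It continues with the Mayer--Vietoris coboundaries of $e_2\in H^0(\partial M_j;\g_\rho)$ for all but the last of these tori. To compute one of them, extend $e_2$ to a $0$-cochain on $M_j$, apply $\delta$, and extend by zero to $M$. The resulting crossed homomorphism is $\gamma\mapsto\Ad\rho(\gamma)e_2-e_2$ on $\pi_1(M_j)$ and zero on the other $\pi_1(M_i)$, so it is $\beta_j$.
\end{remark}

\begin{theorem}\label{thm:product}
We have
\begin{equation}\label{eqn:product}
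\tau_\mu(M;\rho)=(c^2-4)^{k-1}\prod_{j\leq k}\tau_\mu(M_j;\rho_j)\prod_{j>k}\Delta_j(m^2)\Delta_j(m^{-2}).
\end{equation}
\end{theorem}

\begin{proof}
For $j\leq k$, choose a complement $U_j$ of $\Cbb\beta_j$ in $V_j$, and let $\widehat A_j$ be the linear map that agrees with $A_j$ on $U_j$ and sends $\beta_j$ to $\eta_j$. For $j>k$, put $U_j=V_j$ and $\widehat A_j=A_j$. We claim that
\begin{equation}\label{eqn:det}
(c^2-4)\,\tau_\mu(M;\rho)=\prod_{j=1}^n\det\widehat A_j .
\end{equation}

Let $u$ be a basis of $\bigoplus_jU_j$, which is a complement of $\Ker A$ in $V$ and has dimension $3r-k$. Write $\beta=(\beta_1,\ldots,\beta_k)$. We evaluate \eqref{eqn:tor} for $C^\ast(X;\g_\rho)$ with $b^0=(e_1,e_2,e_3)$ and $b^1=u$. The determinant in degree $0$ is $1$. In degree $1$, the equations \eqref{eqn:sum} and \eqref{eqn:split} give
\begin{align*}
[\delta e_1,\delta e_2,\delta e_3,\xi,\beta_1,\ldots,\beta_{k-1},u]
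&=-[\delta e_1,\xi,\delta e_3,\beta_k,\beta_1,\ldots,\beta_{k-1},u]\\
&=(-1)^k(4-c^2)\,[\beta,u].
\end{align*}
In degree $2$, since $\bigoplus_j\widehat A_j$ maps $(\beta,u)$ to $(\mathbf h^2,Au)$, we get
\[
[Au,\mathbf h^2]=(-1)^{k(3r-k)}[\mathbf h^2,Au]=(-1)^{kr+k}\,[\beta,u]\prod_{j=1}^n\det\widehat A_j .
\]
Finally, $|C^\ast|=3r\cdot k+(6r+3)\cdot2k+(6r+6)\cdot2k\equiv kr\pmod 2$. The three signs cancel, as does $[\beta,u]$, leaving $\Tor=(4-c^2)^{-1}\prod_j\det\widehat A_j$. Together with \eqref{eqn:eps}, this proves \eqref{eqn:det}.

For $n=k=1$, Definition \ref{def:torsion} is the definition in Section \ref{sec:irred}. So \eqref{eqn:det}, applied to the single knot $K_j$, says that $\det\widehat A_j=(c^2-4)\,\tau_\mu(M_j;\rho_j)$ for $j\leq k$. For $j>k$, Lemma \ref{lem:abel} gives $\det\widehat A_j=\Delta_j(m^2)\Delta_j(m^{-2})$. Substituting these values in \eqref{eqn:det} yields \eqref{eqn:product}.
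\end{proof}

\subsection{Proofs of Theorems \ref{thm:constant} and \ref{thm:vanish}}\label{sec:proofs}

Let $\alpha_j$ be the abelian representation of $\pi_1(M_j)$ satisfying \eqref{eqn:diag}. Restriction of characters is a continuous map to a finite discrete set,
\[
\Phi:\X(M)\longrightarrow\prod_{j=1}^n\big(\X(M_j)\sqcup\{[\alpha_j]\}\big)\setminus\{([\alpha_1],\ldots,[\alpha_n])\}.
\]

\begin{lemma}\label{lem:fibers}
The map $\Phi$ is onto, and its fibers are the connected components of $\X(M)$.
\end{lemma}

\begin{proof}
Represent a point of the target by representations $\rho_j$ satisfying \eqref{eqn:diag}. Irreducible representations with the same character are conjugate, and $\alpha_j$ is the only reducible one satisfying \eqref{eqn:diag}. So each $\rho_j$ is unique up to conjugation by the centralizer of $\rho_j(\mu)$, which is the diagonal subgroup $T\cong\Cbb^\ast$. The fiber is therefore the image of the continuous map sending $(g_1,\ldots,g_n)\in T^n$ to the character of $(g_1\rho_1g_1^{-1},\ldots,g_n\rho_ng_n^{-1})$. Thus it is nonempty and connected. It is open and closed because the target is discrete.
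\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Every point of $\X(M)$ has a representative $\rho$ satisfying \eqref{eqn:diag}, to which Definition \ref{def:torsion} applies. The right-hand side of \eqref{eqn:product} depends only on $c$ and $\Phi([\rho])$. Hence $\tau_\mu(M;\rho)$ is independent of the representative, of the eigenvalue $m$, of the numbering of the summands and of the chosen cocycles, and it is locally constant on $\X(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
By Lemma \ref{lem:fibers}, a component of $\X(M)$ is specified by the nonempty set $J\subset\{1,\ldots,n\}$ of indices with irreducible restriction, together with an arbitrary point of $\X(M_j)$ for each $j\in J$. By \eqref{eqn:product}, the components with a given $J$ contribute
\[
\frac{(c^2-4)^{1-|J|}}{\prod_{j\notin J}\Delta_j(m^2)\Delta_j(m^{-2})}\;
\prod_{j\in J}\Bigg(\sum_{[\rho_j]\in\X(M_j)}\frac1{\tau_\mu(M_j;\rho_j)}\Bigg)
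\]
to the sum in \eqref{eqn:vanish}. For generic $c$ each inner sum is zero by hypothesis. Since $J$ is nonempty, the contribution is zero.
\end{proof}

\begin{remark}
In \cite{PY23} the product formula is stated using a torsion $\tau_\mu(M_j;\alpha_j)$ of the abelian restrictions, defined by $\mathbf h^0=e_2$ and $\mathbf h^1=\xi_j$. Take $b^0=(e_1,e_3)$ and let $b^1$ be the standard basis of $V_j$. The determinants in \eqref{eqn:tor} are $-1$, $c^2-4$ and $\det A_j$, and $|C^\ast|$ is odd, so $\tau_\mu(M_j;\alpha_j)=-\det A_j/(c^2-4)$. Thus \eqref{eqn:product} reads
\[
\tau_\mu(M;\rho)=(-1)^{n-k}(m-m^{-1})^{2n-2}\prod_{j=1}^n\tau_\mu(M_j;\rho_j).
\]
This is \cite[Theorem 3.7]{PY23}, except that the factor $(-1)^{n-k}$ does not appear there. With our conventions the factor is necessary, as one sees by adding an unknotted summand. Also, \cite{PY23} computes $\epsilon$ from real chains, whereas we follow \cite{Dub05} and use cochains; on a given cell complex this changes the torsion by a sign independent of $\rho$. Neither point affects Theorems \ref{thm:constant} and \ref{thm:vanish}. The set $J$ is locally constant and the sum vanishes for each $J$ separately, so both theorems remain true when the torsion is multiplied by any sign depending only on $J$.
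\end{remark}

\end{document}
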